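\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{notation*}{Notation}

\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\AL}{\mathcal{AL}}
\newcommand{\PAL}{\mathcal{PAL}}
\newcommand{\UE}{\mathcal{UE}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\supp}{\operatorname{supp}}

\title[Points of continuity of the drift]{On the points of continuity of the drift of the mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

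\begin{abstract}
The drift of a random walk on the mapping class group acting on the Teichm\"uller space is known to be continuous at non-elementary transition probabilities.
We treat all transition probabilities with finite first moment.
For every such measure, and every set of steps allowed in its perturbations, we give a necessary and sufficient condition for continuity.
The condition is that no product of certain matrices of intersection numbers vanishes.
As an application, the drift is continuous on the whole space of such measures on the level $k$ congruence subgroup, for any $k\geq3$.
We also study the size of the jump at a point of discontinuity.
In an appendix, we show that for a non-elementary limit the drifts converge only if the first moments do.
\end{abstract}

\maketitle

\section{Introduction}
Let $S$ be a connected orientable surface of finite type which carries a pseudo-Anosov map.
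The mapping class group $G=\MCG(S)$ acts on the Teichm\"uller space, and we write $|g|=d_{\mathcal T}(o,go)$ for the Teichm\"uller distance by which $g$ moves a base point $o$.
Let $\mu$ be a probability measure on $G$ with finite first moment $L(\mu)=\sum_g\mu(g)|g|$, and let $x_n=g_1\cdots g_n$ be the random walk with independent steps of law $\mu$.
Its {\em drift} is the almost sure limit
$$\ell(\mu):=\lim_{n\to\infty}\frac{|x_n|}{n}.$$
For $\Sigma\subset G$, let $\Prob(\Sigma)$ be the space of probability measures on $\Sigma$ with finite first moment.
We write $\mu_i\to\mu$ if $\mu_i$ converges {\em simply} to $\mu$ (that is, $\mu_i(g)\to\mu(g)$ for all $g$) and $L(\mu_i)\to L(\mu)$.
We ask when this forces $\ell(\mu_i)\to\ell(\mu)$.

Masai \cite[Theorems 4.5 and 4.11]{Mas} proved that it does when $\mu$ is {\em non-elementary}, meaning that the group $H$ generated by $\supp\mu$ contains two independent pseudo-Anosov elements.
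See \cite{EK,GMM} for hyperbolic groups, and \cite{MS,Gou} for other approaches.
Choi \cite{Cho}, extending work of Mathieu-Sisto \cite{MS}, has since obtained Lipschitz continuity and differentiability, again at non-elementary measures.
Some assumption is needed.
The drift is discontinuous on the infinite dihedral group \cite{GMM}, as is the Lyapunov exponent in Kifer's example \cite{Kif}.
For elementary limits, \cite[Section 5]{Mas} treats the case $L(\mu)=0$ and certain measures on two points which converge to the Dirac measure at a pseudo-Anosov element.
We know of no earlier criterion for a reducible $H$ with positive drift.

In this paper, we answer the question for every $\Sigma$ and every $\mu\in\Prob(\Sigma)$.
Cut $S$ along a maximal $H$-invariant multicurve.
The walk has a rate of growth in each piece, and $\ell(\mu)$ is the largest rate.
Suppose $\ell(\mu)>0$, and call the pieces of rate $\ell(\mu)$ {\em fast}.
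In a fast piece the walk is either non-elementary, or it follows one oriented pseudo-Anosov axis.
To $h\in G$ we attach a non-negative matrix $Q(h)$ indexed by the fast pieces.
The entry $Q(h)_{YZ}$ vanishes exactly when $hZ$ is disjoint from $Y$, or $h$ takes the axis of $Z$ to the reversed axis of $Y$.
Our main result (Theorem \ref{thm.main}) is that {\em the restriction of $\ell$ to $\Prob(\Sigma)$ is discontinuous at $\mu$ if and only if $\ell(\mu)>0$ and}
$$Q(h_1)\cdots Q(h_r)=0\quad\text{\em for some }h_1,\dots,h_r\in\Sigma.$$
For a non-elementary $\mu$ the only piece is $S$ and $Q(h)>0$, so we recover the theorem of \cite{Mas}.

Let $G[k]$ be the kernel of the action of $G$ on $H_1(S;\mathbb Z/k)$.
It follows from the criterion that {\em the drift is continuous on all of $\Prob(G[k])$ when $k\geq3$} (Corollary \ref{cor.level}).
So on a subgroup of finite index the assumption of being non-elementary can simply be dropped.
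This is false for $k=2$.
On $G$ itself, the possible limits of $\ell(\mu_i)$ fill an interval $[\ell_*(\mu),\ell(\mu)]$.
For instance, if $S$ is closed of genus $p$ and $\mu$ is a non-elementary measure on a subsurface of genus $q$ with one boundary curve, then $\ell_*(\mu)=\ell(\mu)/\lfloor p/q\rfloor$ (Theorem \ref{thm.jump}).
We do not determine $\ell_*(\mu)$ in general.

The key step is a multiplicative lower bound for intersection numbers, which holds between a typical time of the perturbed walk and all suitable later times at once (Proposition \ref{prop.gate}).
These times play the role of the pivotal times of Gou\"ezel \cite{Gou}, but they are found differently, since $H$ need not contain any Schottky set.
The use of congruence subgroups, and the distinction between axes which can and cannot be reversed, go back to the work of Bestvina-Bromberg-Fujiwara \cite{BBF} on stable commutator length.

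Section \ref{sec.lam} collects the facts on laminations that we need.
In Section \ref{sec.pieces}, we define the matrices $Q(h)$ and state the main theorem.
Its two directions are proved in Sections \ref{sec.conti} and \ref{sec.disc}, and Section \ref{sec.app} contains the applications.
The appendix deals with the other assumption of \cite{Mas}, the convergence of first moments.

\section{Laminations on subsurfaces}\label{sec.lam}
\subsection{Restrictions}
A {\em curve} is an isotopy class of essential simple closed curves.
Let $\ML(S)$ be the space of compactly supported measured laminations and $i(\cdot,\cdot)$ the intersection number, see \cite{FLP}.
We extend $i$ additively to finite sets of curves.
The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to a multiplicative constant.
Fix a finite set $m$ of curves which fills $S$, and put $\|\alpha\|=i(m,\alpha)$.
Compactness of the projectivization of $\ML(S)$ and Kerckhoff's formula \cite{Ker} give
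\begin{equation}\label{eq.norm}
i(\alpha,\beta)\lesssim\|\alpha\|\|\beta\|,\qquad
e^{|g|}\asymp\sup_{\alpha\neq0}\frac{\|g\alpha\|}{\|\alpha\|}\asymp i(m,gm).
\end{equation}
The same holds for Thurston's Lipschitz distance, so our results apply to it as well.

A {\em domain} is an isotopy class of connected essential subsurfaces $Y$ which carry a pseudo-Anosov map; we allow $Y=S$.
By $\MCG(Y)$ we mean the mapping class group of the interior of $Y$.
Fix a finite set $m_Y$ of curves filling $Y$, with $m_S=m$, and put $\|\alpha\|_Y=i(m_Y,\alpha)$.
Two domains are {\em disjoint} if they have disjoint representatives, or equivalently if $i(m_Y,m_Z)=0$.

Give $Y$ a hyperbolic metric of finite area with geodesic boundary.
Let $\AL(Y)\supset\ML(Y)$ be the space of compactly supported measured geodesic laminations on $Y$ which have no leaf in $\partial Y$, but may contain arcs orthogonal to $\partial Y$.
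Such a lamination meets a fixed collar of $\partial Y$ only in orthogonal segments.
Hence doubling identifies $\AL(Y)$ with a closed cone of measured laminations on the double of $Y$.
In particular $\AL(Y)$ has a continuous intersection number $i_Y$ and a compact projectivization.
Intersecting $\alpha\in\ML(S)$ with $Y$, discarding boundary curves and straightening the arcs, we get its {\em restriction} to $Y$, an element of $\AL(Y)$.
We apply $i_Y$ to elements of $\ML(S)$ through their restrictions.
Let $\UE(Y)\subset\ML(Y)$ be the set of minimal, uniquely ergodic laminations filling $Y$.
We use the following standard properties.
\begin{itemize}
\item[(R1)] $i_Y(\alpha,\beta)\leq i(\alpha,\beta)$, with equality if $\alpha\in\ML(Y)$.
\item[(R2)] $\|\cdot\|_Y$ is positive on $\AL(Y)\setminus\{0\}$, and hence $i_Y(\alpha,\beta)\lesssim\|\alpha\|_Y\|\beta\|_Y$.
\item[(R3)] If $\xi\in\UE(Y)$, $\alpha\in\AL(Y)$ and $i_Y(\xi,\alpha)=0$, then $\alpha$ is a multiple of $\xi$.
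\end{itemize}

\begin{notation*}
Let $\PAL(Y)$ be the compact set $\{\alpha\in\AL(Y)\mid\|\alpha\|_Y=1\}$.
If $\|\alpha\|_Y>0$, then $[\alpha]_Y\in\PAL(Y)$ is the normalized restriction of $\alpha$.
A probability measure on $\PAL(Y)$ is {\em diffuse} if it is non-atomic and concentrated on $\UE(Y)$.
\end{notation*}

If $\nu_n$ converges weakly to a diffuse measure $\nu$, then
\begin{equation}\label{eq.diffuse}
\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \sup_{\alpha\in\PAL(Y)}\nu_n\{\xi\mid i_Y(\alpha,\xi)\leq\delta\}=0.
\end{equation}
Otherwise compactness would give an $\alpha$ with $\nu\{\xi\mid i_Y(\alpha,\xi)=0\}>0$, contrary to (R3).

\subsection{Axes}
An {\em axis} in a domain $Y$ is the pair $(F^-,F^+)$ of repelling and attracting laminations of a pseudo-Anosov element of $\MCG(Y)$, scaled so that $i(F^-,F^+)=1$.
Then $F^\pm\in\UE(Y)$, and some $\phi\in G$ preserves $Y$ and satisfies $\phi F^\pm=\theta^{\pm1}F^\pm$ with $\theta>1$.
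By (R3) and compactness,
\begin{equation}\label{eq.axis}
\|\alpha\|_Y\asymp i(\alpha,F^-)+i(\alpha,F^+).
\end{equation}
When both terms are positive, the {\em position} of $\alpha$ on the axis is
$$\pos(\alpha):=\log\frac{i(\alpha,F^-)}{i(\alpha,F^+)}.$$

\begin{lem}\label{lem.cross}
For every axis there is $C\geq1$ such that any $\alpha,\beta\in\ML(S)$ satisfy at least one of the following.
\begin{enumerate}
\item Both $i(\alpha,F^+)i(F^-,\beta)$ and $i(\alpha,F^-)i(F^+,\beta)$ are at most $C\,i(\alpha,\beta)$.
\item Both positions are defined and $|\pos(\alpha)-\pos(\beta)|\leq\log C$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $\alpha_n,\beta_n$ violate both statements for $C=n$.
After exchanging them if necessary,
\begin{equation}\label{eq.violate}
i(\alpha_n,F^+)i(F^-,\beta_n)>n\max\{i(\alpha_n,\beta_n),\ i(\alpha_n,F^-)i(F^+,\beta_n)\}.
\end{equation}
The ratios $i(\alpha_n,F^-)/i(\alpha_n,F^+)$ and $i(\beta_n,F^+)/i(\beta_n,F^-)$ have product less than $1/n$.
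Applying $\phi^j$ to $\alpha_n$ and $\beta_n$ preserves (\ref{eq.violate}) and multiplies these ratios by $\theta^{2j}$ and $\theta^{-2j}$.
So we may assume that both ratios tend to $0$.
By (R3), $[\alpha_n]_Y\to[F^-]_Y$ and $[\beta_n]_Y\to[F^+]_Y$.
Then (R1) gives $i(\alpha_n,\beta_n)\gtrsim\|\alpha_n\|_Y\|\beta_n\|_Y$ for large $n$, which contradicts (\ref{eq.axis}) and (\ref{eq.violate}).
\end{proof}

By a {\em pair} $\beta=(\beta^-,\beta^+)$ we mean either an axis, or $(\gamma,\gamma)$ for a curve $\gamma$.
We put $(m_\beta,\phi_\beta)=(m_Y,\phi)$ in the first case and $(m_\beta,\phi_\beta)=(\{\gamma\},\mathrm{id})$ in the second.
Reversing a pair or translating it by $G$ gives a pair.
For two pairs, $i(\alpha^+,\beta^+)=0$ if and only if either $i(m_\alpha,m_\beta)=0$, or both are axes and $\alpha^+$ is a multiple of $\beta^+$.
Pseudo-Anosov elements with one common fixed point have both in common \cite{MP}.
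Therefore $i(\alpha^+,\beta^+)>0$ if and only if $i(\alpha^-,\beta^-)>0$.

The next lemma expresses the discreteness of $G$.
It is a counterpart of the bounded projection property of axes in \cite{BF,BBF}.

\begin{lem}\label{lem.gap}
Let $\alpha,\beta$ be pairs and $Y$ a domain.
\begin{enumerate}
\item For any $R$, the set of $[h\beta^+]_Y$ with $h\in G$ and $0<\|h\beta^-\|_Y\|h\beta^+\|_Y\leq R$ is finite.
\item There is $c_0>0$ such that $i(\alpha^+,h\beta^+)\,i(\alpha^-,h\beta^-)\geq c_0$ for all $h\in G$ with $i(\alpha^+,h\beta^+)>0$.
In particular $i(\alpha^+,h\beta^+)\gtrsim e^{-|h|}$ for these $h$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $G_\beta$ be the subgroup fixing every curve of $m_\beta$, and define $G_\alpha$ and $G_Y$ likewise.
The group $G_Y$ preserves $Y$ and has finite image in $\MCG(Y)$.
Similarly $\beta^\pm$ have finite $G_\beta$-orbits.
Tuples of curves of a given size with bounded intersection numbers form finitely many $G$-orbits.
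So a bound on $i(m_Y,hm_\beta)$ confines $h$ to finitely many double cosets $G_YhG_\beta$, and the same holds with $\alpha$ in place of $Y$.

(1) Replacing $h$ by $h\phi_\beta^j$ changes neither $[h\beta^+]_Y$ nor the product, and it can make the two factors comparable.
Then $i(m_Y,hm_\beta)\lesssim\sqrt R$ by (\ref{eq.axis}), and the claim follows.

(2) If both pairs are curves, we take $c_0=1$.
By symmetry we may thus assume that $\alpha$ is an axis.
Put
$$u=i(\alpha^+,h\beta^+),\quad u'=i(\alpha^-,h\beta^-),\quad v=i(\alpha^+,h\beta^-),\quad v'=i(\alpha^-,h\beta^+).$$
Since $u>0$ implies $u'>0$, it suffices to show that $uu'$ takes finitely many values in $(0,1]$.
If $uu'\leq1$, then Lemma \ref{lem.cross}, applied to the laminations $h\beta^-$ and $h\beta^+$, gives $vv'\leq C$.
Replacing $h$ by $\phi_\alpha^jh\phi_\beta^l$ preserves $uu'$ and $vv'$.
If $\beta$ is an axis, the logarithms of the factors by which $u$ and $v$ change run over a lattice in $\mathbb R^2$.
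So we can make $u,u',v,v'$ bounded independently of $h$.
If $\beta$ is a curve, then $v=u$ and $v'=u'$, and a power of $\phi_\alpha$ does the same.
Now $i(m_\alpha,hm_\beta)$ is bounded by (\ref{eq.axis}), so $uu'$ lies in a finite set.
The last assertion follows from $u'\lesssim e^{|h|}$.
\end{proof}

\subsection{Congruence subgroups}
We use Ivanov's theorem \cite{Iva} that, for $k\geq3$, an element of $G[k]$ fixes each of its periodic curves.

\begin{lem}[cf. \cite{BBF}]\label{lem.level}
Let $k\geq3$ and $h\in G[k]$.
Then no domain $Y$ is disjoint from $hY$, and $i(F^-,hF^+)>0$ for every axis.
\end{lem}
\begin{proof}
Let $\langle\cdot,\cdot\rangle$ be the algebraic intersection number modulo $k$.
The element $h$ fixes each puncture, and $\langle\gamma,hc\rangle=\langle\gamma,c\rangle$ for all oriented loops $\gamma,c$.
Hence a subsurface with a handle or a puncture meets its image.
Suppose that $h$ is represented by a homeomorphism with $Y\cap hY=\emptyset$.
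Then $Y$ is a sphere without punctures and with at least four boundary curves.

No component of $S\setminus(Y\cup hY)$ is adjacent to $Y$ along two curves.
Indeed, there would be a loop which crosses one of them once and misses $hY$.
The same holds for $hY$.
So each component is either a {\em cap}, with one boundary curve, or a {\em bridge}, adjacent to each of $Y$ and $hY$ along one curve.
A cap $Z$ adjacent to $Y$ has a handle or a puncture.
Thus $hZ$ is a component of $S\setminus hY$ which meets $Z$, and so it is the component containing $Y$.
It follows that $Y$ has at most one cap, and that there are at least three bridges.

Let $c\subset\partial Y$ be adjacent to the first bridge.
For $j=2,3$, let $\gamma_j$ be a loop which goes from $Y$ to $hY$ through the first bridge and returns through the $j$-th.
Orient boundary curves as boundaries, with signs such that leaving a subsurface counts $+1$.
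Then $\langle\gamma_j,hc\rangle=\langle\gamma_j,c\rangle=1$.
As $k\geq3$, the curve $hc$ must be adjacent to the $j$-th bridge for both $j=2$ and $j=3$, which is absurd.

Now suppose $i(F^-,hF^+)=0$ for an axis in $Y$.
By the first part, $hF^+$ is a multiple of $F^-$.
So $h$ preserves $Y$ and exchanges the projective classes of $F^\pm$.
Since $i$ is invariant, $h^2$ fixes both $F^\pm$, and $h$ has finite order in $\MCG(Y)$.
By Ivanov's theorem $h$ fixes every curve in $Y$.
Hence $hF^+=F^+$, a contradiction.
\end{proof}

\section{Pieces of a random walk}\label{sec.pieces}
\subsection{Comparing the drift with the rates of the pieces}
Let $\mu\in\Prob(G)$, let $H$ be the group generated by $\supp\mu$, and let $\sigma$ be an $H$-invariant multicurve, possibly empty.
The {\em pieces} are the components of $S\setminus\sigma$ which are domains.
For a piece $Y$ and $w\in H$, put $N_Y(w)=i(m_Y,wm_{w^{-1}Y})$.
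Then $1\leq N_Y(w)\lesssim e^{|w|}$, and (R1) and (R2) give
\begin{equation}\label{eq.submult}
\|w\beta\|_Y\lesssim N_Y(w)\|\beta\|_{w^{-1}Y},\qquad N_Y(ww')\lesssim N_Y(w)N_{w^{-1}Y}(w').
\end{equation}
We apply Kingman's theorem over the finite Markov chain $x_n^{-1}Y$, which is irreducible on each $H$-orbit.
It shows that the {\em rate}
$$\ell_Y=\ell_Y(\mu):=\lim_{n\to\infty}\frac1n\log N_Y(x_n)$$
exists almost surely and is a constant depending only on the $H$-orbit of $Y$.
Exponents of this kind were attached to subsurfaces by Horbez \cite{Hor}.

\begin{lem}\label{lem.compare}
There is a function $t:H\to[1,\infty)$ with $\log t(x_n)=o(n)$ almost surely such that, for all $w\in H$ and all curves $\alpha,\beta$,
\begin{equation}\label{eq.compare}
i(\alpha,w\beta)\leq\sum_Yi_Y(\alpha,w\beta)+t(w)\|\alpha\|\|\beta\|,
\end{equation}
where $Y$ runs over the pieces.
Moreover $\ell(\mu)=\max_Y\ell_Y$, the maximum being $0$ if there is no piece.
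\end{lem}
\begin{proof}
The inequality is clear if $\sigma$ is empty, and it holds with a constant $t$ if $\alpha$ or $\beta$ belongs to $\sigma$.
We exclude these cases.
For $c\in\sigma$, let $d_c(\cdot,\cdot)$ be one plus the diameter of the union of the projections to the annular complex of $c$, see \cite{MM}.
In a fixed hyperbolic metric, each strand of $\alpha$ across the collar of $c$ has length $\gtrsim d_c(\alpha,m)$.
Hence
\begin{equation}\label{eq.twist}
i(\alpha,c)\,d_c(\alpha,m)\lesssim\|\alpha\|.
\end{equation}
The function $\tw(w)=\max_{c\in\sigma}d_c(m,wm)$ is subadditive on $H$, and $\tw(w)\lesssim e^{|w|}$ by (\ref{eq.twist}).
As $\max_{j\leq n}|g_j|=o(n)$ almost surely, we get $\log\tw(x_n)=o(n)$.

Represent each crossing of the geodesics $\alpha$ and $w\beta$ by two crossing lifts in $\mathbb H^2$.
If a lift of some $c\in\sigma$ crosses both, the crossing appears in the annular cover of $c$, between two arcs which cross the core.
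There are at most $i(\alpha,c)i(w\beta,c)d_c(\alpha,w\beta)$ such crossings.
This is $\lesssim\tw(w)\|\alpha\|\|\beta\|$, by (\ref{eq.twist}) and
$$d_c(\alpha,w\beta)\leq d_c(\alpha,m)+\tw(w)+d_{w^{-1}c}(m,\beta).$$
Otherwise the two lifts cross inside the universal cover of a component of $S\setminus\sigma$, and they meet no common boundary line.
Such a crossing survives when the arcs are straightened.
So there are at most $i_Y(\alpha,w\beta)$ of them in a piece $Y$, and $\lesssim i(\alpha,\sigma)i(\beta,\sigma)$ in a pair of pants.
This proves (\ref{eq.compare}), with $t$ a multiple of $\tw$.

By (R2) and (\ref{eq.submult}),
\begin{equation}\label{eq.piece}
i_Y(\alpha,w\beta)\lesssim N_Y(w)\|\alpha\|_Y\|\beta\|_{w^{-1}Y}.
\end{equation}
Taking $\alpha,\beta\in m$ gives $\ell(\mu)\leq\max_Y\ell_Y$.
The reverse inequality follows from $N_Y(w)\lesssim e^{|w|}$.
\end{proof}

\subsection{The criterion}
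From now on $\sigma$ is a maximal $H$-invariant multicurve.
Then the image in $\MCG(Y)$ of the stabilizer in $H$ of a piece $Y$ is irreducible.
By \cite{MP}, it is finite, or non-elementary, or else it is infinite and preserves the two projective classes of an axis $(F_Y^-,F_Y^+)$ as a set.
In the first case $\ell_Y=0$.
In the other two cases we call $Y$ {\em non-elementary} and {\em cyclic} respectively.
We call $Y$ {\em active} if $\ell_Y>0$, and {\em fast} if $\ell_Y=\ell(\mu)>0$.

The axes of active cyclic pieces have a natural orientation.
Let $\Omega$ be the finite set of all the $F_Z^\pm$.
For $F\in\Omega$ and $w\in H$, write $wF=e^{a(w,F)}F'$ with $F'\in\Omega$.
Then $a(w,F_Z^-)=-a(w,F_Z^+)$, and $N_{wZ}(w)\asymp e^{|a(w,F_Z^+)|}$ by (\ref{eq.axis}).
By the ergodic theorem, $a(g_n\cdots g_1,F)/n$ converges almost surely to a constant which depends only on the $H$-orbit of the projective class of $F$.
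For the two laminations of $Z$ the limits are $\pm\ell_Z$.
If $Z$ is active, we let $F_Z^+$ be the one with positive limit.
Writing $a(w,Z)=a(w,F_Z^+)$, we then have
\begin{equation}\label{eq.cocycle}
wF_Z^\pm=e^{\pm a(w,Z)}F_{wZ}^\pm\qquad(w\in H).
\end{equation}

Put $f_Y^\pm=F_Y^\pm$ for an active cyclic piece, and $f_Y^\pm=m_Y$ for an active non-elementary piece.
In both cases
\begin{equation}\label{eq.growth}
\frac1n\log i\big(f_Y^-,x_nf^+_{x_n^{-1}Y}\big)\to\ell_Y\quad\text{in probability.}
\end{equation}

\begin{defi}
For $h\in G$, let $Q(h)$ be the matrix indexed by the fast pieces with entries
$$Q(h)_{YZ}:=i(f_Y^-,hf_Z^+).$$
A set $\Sigma\subset G$ is {\em mortal} for $\mu$ if $\ell(\mu)>0$ and $Q(h_1)\cdots Q(h_r)=0$ for some $h_1,\dots,h_r\in\Sigma$.
\end{defi}

Only the pattern of zeros matters here.
We have $Q(h)_{YZ}=0$ if and only if $Y$ and $hZ$ are disjoint, or both pieces are cyclic and $hF_Z^+$ is a multiple of $F_Y^-$.
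For $w\in H$, the matrix $Q(w)$ has the pattern of the permutation of the fast pieces by $w$.
For $w,w'\in H$, the matrix $Q(whw')$ has the pattern of $Q(w)Q(h)Q(w')$.
By Lemma \ref{lem.level},
\begin{equation}\label{eq.diagonal}
Q(h)\text{ has positive diagonal for all }h\in G[k],\ k\geq3.
\end{equation}

We can now state the main theorem.

\begin{thm}\label{thm.main}
Let $\Sigma$ be any subset of $\MCG(S)$ and let $\mu\in\Prob(\Sigma)$.
The following are equivalent.
\begin{enumerate}
\item $\ell(\mu_i)\to\ell(\mu)$ whenever $\mu_i\in\Prob(\Sigma)$ converges simply to $\mu$ and $L(\mu_i)\to L(\mu)$.
\item $\ell((1-\epsilon)\mu+\epsilon\rho)\to\ell(\mu)$ as $\epsilon\to0$, for every finitely supported $\rho\in\Prob(\Sigma)$.
\item $\Sigma$ is not mortal for $\mu$.
\end{enumerate}
\end{thm}

Clearly (1) implies (2).
We prove that (3) implies (1) in Section \ref{sec.conti}, and that (2) implies (3) in Section \ref{sec.disc}.

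By Scheff\'e's lemma, $\mu_i\to\mu$ is the same as $\sum_g(1+|g|)|\mu_i(g)-\mu(g)|\to0$.
Convolution is continuous for this norm, so $\ell(\mu)=\inf_nL(\mu^{*n})/n$ is upper semicontinuous.
This settles the case $\ell(\mu)=0$.
Next, the affine map $\mu\mapsto(\delta_{\mathrm{id}}+\mu)/2$ halves the drift and the rates, and changes neither $H$ nor $Q$.
Adding the identity to $\Sigma$ does not affect mortality.
Hence {\em in Sections \ref{sec.conti} and \ref{sec.disc} we assume that $\ell:=\ell(\mu)>0$ and that $\mu$ is lazy}, that is, $\mu=(\delta_{\mathrm{id}}+\mu_0)/2$ for a probability measure $\mu_0$.

\section{Continuity of drift}\label{sec.conti}
Fix $\Lambda\in\UE(S)$ which is not a multiple of a lamination of any axis.
Every $\lambda$ in the orbit $G\Lambda$ has positive intersection with both members of every pair.
Let $\Pi$ be the finite set of pairs consisting of the axes of the active cyclic pieces, and of the $(\gamma,\gamma)$ with $\gamma\in m_Y$ and $Y$ active and non-elementary.

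\subsection{Non-concentration}
We use the theorem of Kaimanovich-Masur \cite[Theorem 2.2.4]{KM}; see also \cite{FM} for surfaces with punctures.
It states that a non-elementary measure on $\MCG(Y)$ has a unique stationary measure on the space of projective measured laminations, that this measure is diffuse, and that almost every sample path converges in Thurston's compactification to a point with this law.

\begin{lem}\label{lem.spread}
Let $Y$ be an active piece.
\begin{enumerate}
\item If $Y$ is non-elementary, there are diffuse measures $\nu_Y$ and $\breve\nu_Y$ such that, for every sequence $\lambda_n\in G\Lambda$, the laws of $[x_n\lambda_n]_Y$ and $[x_n^{-1}\lambda_n]_Y$ converge to $\nu_Y$ and $\breve\nu_Y$.
\item If $Y$ is cyclic and $R>0$, then $\PP(|\pos(x_n\lambda)-s|\leq R)\to0$ uniformly in $\lambda\in G\Lambda$ and $s\in\mathbb R$, the position being taken on the axis of $Y$.
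\end{enumerate}
\end{lem}
\begin{proof}
(1) Observe $x_n$ at its returns $\tau_1<\tau_2<\cdots$ to the stabilizer of $Y$, which has finite index in $H$.
This gives a random walk whose steps generate the stabilizer.
So, for a point $o_Y$ in the Teichm\"uller space of $Y$, the sequence $x_{\tau_j}o_Y$ converges almost surely to a point $\xi$ with a diffuse law $\nu_Y$.
The length functions of $x_{\tau_j}o_Y$, divided by constants tending to infinity, converge to $i(\xi,\cdot)$ uniformly on compact subsets of $\ML(Y)$.
For a curve $\gamma$ in $Y$, the length of $x_{\tau_j}\gamma$ on $x_{\tau_j}o_Y$ is constant.
Hence (R3) gives $[x_{\tau_j}\gamma]_Y\to\xi$, and therefore $\|x_{\tau_j}\gamma\|_Y\to\infty$.

Choose a curve $\gamma_Z\in m_Z$ for each piece $Z$, and put $\gamma_n=x_n\gamma_{x_n^{-1}Y}$.
The increment of the walk from time $n$ to the next return is tight.
So $[\gamma_n]_Y\to\xi$ and $\|\gamma_n\|_Y\to\infty$ in probability.
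We apply the same argument to the reflected walk and to a piece $Z$ in the orbit of $Y$.
For $\gamma_n^Z=x_n^{-1}\gamma_{x_nZ}$, it shows that the law of $[\gamma_n^Z]_Z$ has a diffuse limit and that $\|\gamma_n^Z\|_Z\to\infty$ in probability.
By (\ref{eq.diffuse}), $i(\lambda_n,\gamma_n^Z)/\|\lambda_n\|_Z\to\infty$ in probability.
On the event $x_nZ=Y$ we have
$$i_Y([x_n\lambda_n]_Y,[\gamma_n]_Y)=\frac{i(\lambda_n,\gamma_Z)}{\|x_n\lambda_n\|_Y\|\gamma_n\|_Y}\leq\frac{\|\lambda_n\|_Z}{i(\lambda_n,\gamma_n^Z)}.$$
Thus $[x_n\lambda_n]_Y\to\xi$ in probability by (R3).
The statement for $x_n^{-1}$ follows by reflection.

(2) Let $Z=x_n^{-1}Y$.
By (\ref{eq.cocycle}), $\pos(x_n\lambda)$ is $2a(x_n,Z)$ plus the position of $\lambda$ on the axis of $Z$.
So it suffices to bound $\mu^{*n}(E)$ for $E=\{w\in H\mid a(w,Z)\in I\}$, where $Z$ is now fixed and $I$ is an interval of length $R$.
For steps of law $\mu_0$, the Markov additive process $a(g_j\cdots g_1,Z)$ has positive speed.
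Hence there is $j_0$ such that, from any starting piece, it stays above $R$ at all times $j\geq j_0$ with probability at least $1/2$.
By the strong Markov property, $\sum_j\mu_0^{*j}(E)\leq2j_0$.
Therefore
$$\mu^{*n}(E)=\sum_j2^{-n}\binom nj\mu_0^{*j}(E)\lesssim j_0/\sqrt n.\qedhere$$
\end{proof}

\begin{lem}\label{lem.reverse}
For every $\epsilon>0$ there are $n_0$ and $C_0$ such that, for all $n\geq n_0$, $\alpha\in\ML(S)$, $\lambda\in G\Lambda$ and $\beta\in\Pi$,
$$\PP\big(i(\alpha,\beta^-)\,i(\beta^+,x_n\lambda)\leq C_0\,i(\alpha,x_n\lambda)\big)\geq1-\epsilon.$$
\end{lem}
\begin{proof}
For an axis, combine Lemma \ref{lem.cross} with Lemma \ref{lem.spread} (2).
Let $\beta=(\gamma,\gamma)$ with $\gamma\in m_Y$.
We may assume $\|\alpha\|_Y>0$.
By Lemma \ref{lem.spread} (1) and (\ref{eq.diffuse}), there are $\delta>0$ and $n_0$, independent of $\alpha$ and $\lambda$, such that for $n\geq n_0$ we have $i_Y([\alpha]_Y,[x_n\lambda]_Y)\geq\delta$ with probability at least $1-\epsilon$.
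In that case (R1) gives $i(\alpha,x_n\lambda)\geq\delta\,i(\alpha,\gamma)i(\gamma,x_n\lambda)$.
\end{proof}

\subsection{A lower bound for all later times}
A random element $w$ of $G$ is {\em $(B,\delta,K)$-regular} if $\PP(w\in E)\leq B(\mu^{*K}(E)+\delta)$ for all $E\subset G$.

\begin{prop}\label{prop.gate}
Given $B\geq1$ and $\eta>0$, there are $c,\delta\in(0,1]$ and $K_0$ with the following property.
Let $K\geq K_0$, let $w_0,w_1,\dots$ be independent random elements of $G$, and put $z_j=w_0\cdots w_{j-1}$.
Let $J$ be a set of indices $s$ for which $w_s$ is $(B,\delta,K)$-regular.
If $j-1,j\in J$, then with probability at least $1-\eta$ we have
\begin{equation}\label{eq.gate}
i(\Lambda,z_sf_Z^+)\geq c\ i(\Lambda,z_jf_Y^+)\ i(z_jf_Y^-,z_sf_Z^+)
\end{equation}
for all $s\in J$ with $s\geq j$ and all active pieces $Y,Z$.
\end{prop}
\begin{proof}
It suffices to treat one piece $Y$.
We show that a failure at any time is visible, with probability at least $1/2$, from one distant point of the walk.

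Put $\lambda=z_j^{-1}\Lambda$.
Let $\tau$ be the least $s\in J$ with $s\geq j$ such that some pair $\beta\in z_j^{-1}z_s\Pi$ satisfies
\begin{equation}\label{eq.fail}
i(\lambda,\beta^+)<c\ i(\lambda,f_Y^+)\,i(f_Y^-,\beta^+),
\end{equation}
and select the first such $\beta$ in a fixed order on $\Pi$.
If $\tau=\infty$, then (\ref{eq.gate}) holds by additivity.
Fix $n\geq j$ and put $y=w_j\cdots w_n\Lambda$.
Let $\mathcal A$ be $m_Y$ if $Y$ is non-elementary, and $\{F_Y^-,F_Y^+\}$ if $Y$ is cyclic.
Take $n_0,C_0$ from Lemma \ref{lem.reverse} for $\epsilon_0=1/(4B|\mathcal A|)$, and require $K_0\geq n_0$ and $\delta\leq\epsilon_0$.

The event $\tau=s$ and the pair $\beta$ are determined by $w_0,\dots,w_{s-1}$.
For $s\leq n$, condition on these elements and on $w_{s+1},\dots,w_n$.
Apply Lemma \ref{lem.reverse} to the regular element $w_s$, after translating by $z_s^{-1}z_j$.
We find that, with conditional probability at least $1/2$,
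\begin{equation}\label{eq.seen}
i(\alpha,\beta^-)\,i(\beta^+,y)\leq C_0\,i(\alpha,y)\quad\text{for all }\alpha\in\mathcal A.
\end{equation}
Thus $\PP(\tau\leq n)\leq2\PP(\mathcal E)$, where $\mathcal E$ is the event that some $\beta\in G\Pi$ satisfies both (\ref{eq.fail}) and (\ref{eq.seen}).
It remains to make $\PP(\mathcal E)$ small, uniformly in $n$.
Note that $C_0$ does not depend on $c$.

Suppose first that $Y$ is cyclic, with axis $(F^-,F^+)$.
Take $c=1/C$, with $C$ from Lemma \ref{lem.cross}.
By that lemma and (\ref{eq.fail}), the position of $\beta^+$ is defined and $|\pos(\lambda)-\pos(\beta^+)|\leq\log C$.
Lemma \ref{lem.gap} (2) then gives $i(F^\pm,\beta^+)i(F^\mp,\beta^-)\geq c_0$ for both signs.
Apply Lemma \ref{lem.cross} to $y$ and $\beta^+$.
Either $|\pos(y)-\pos(\beta^+)|\leq\log C$, or for both signs we have, by (\ref{eq.seen}),
$$i(y,F^\pm)i(F^\mp,\beta^+)\leq C\,i(y,\beta^+)\leq CC_0\frac{i(y,F^\mp)}{i(F^\mp,\beta^-)}\leq\frac{CC_0}{c_0}\,i(y,F^\mp)i(F^\pm,\beta^+).$$
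In the latter case $|\pos(y)-\pos(\beta^+)|\leq\log(CC_0/c_0)$.
So $\mathcal E$ implies $|\pos(y)-\pos(\lambda)|\leq R$ for a constant $R$.
Condition on all elements except $w_j$.
By Lemma \ref{lem.spread} (2), $\PP(\mathcal E)$ is as small as we wish when $K_0$ is large and $\delta$ is small.

Suppose now that $Y$ is non-elementary.
By (\ref{eq.fail}) we have $\|\beta^+\|_Y>0$, and hence $\|\beta^-\|_Y>0$.
From (R1), (\ref{eq.fail}) and the sum of (\ref{eq.seen}) over $\alpha\in m_Y$ we obtain
\begin{equation}\label{eq.close}
i_Y([\lambda]_Y,[\beta^+]_Y)<c,\qquad
i_Y([\beta^+]_Y,[y]_Y)\leq\frac{C_0}{\|\beta^-\|_Y\|\beta^+\|_Y}.
\end{equation}
Fix $\epsilon>0$.
For $u>0$, let $E_u$ be the closed set of $(\xi,\xi')\in\PAL(Y)^2$ such that some $\zeta\in\PAL(Y)$ has $i_Y(\xi,\zeta)\leq u$ and $i_Y(\zeta,\xi')\leq u$.
By compactness and (R3), a point of $\bigcap_uE_u$ with $\xi\in\UE(Y)$ has $\xi'=\xi$.
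So we can fix $u$ with $(\breve\nu_Y\otimes\nu_Y)(E_u)<\epsilon$.
By Lemma \ref{lem.gap} (1), the points $[\beta^+]_Y$ with $\beta\in G\Pi$ and $0<\|\beta^-\|_Y\|\beta^+\|_Y\leq C_0/u$ form a finite set $\Phi$.
Choose $c\leq u$ so small that the closed set
$$E'=\{(\xi,\xi')\mid i_Y(\xi,\zeta)\leq c\text{ for some }\zeta\in\Phi\}$$
also has measure less than $\epsilon$.
By (\ref{eq.close}), $\mathcal E$ implies $([\lambda]_Y,[y]_Y)\in E_u\cup E'$.

Condition on all elements except $w_{j-1}$ and $w_j$.
Then $\lambda=w_{j-1}^{-1}\lambda'$ and $y=w_jy'$ with fixed $\lambda',y'\in G\Lambda$.
If $w_{j-1}$ and $w_j$ had law $\mu^{*K}$, Lemma \ref{lem.spread} (1) would bound the probability of $E_u\cup E'$ by $3\epsilon$ for all large $K$, uniformly in $\lambda'$ and $y'$.
By regularity, $\PP(\mathcal E)\leq B^2(3\epsilon+2\delta)$, which is as small as we wish.
\end{proof}

\subsection{Changing cosets}
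Put $H'=H\cdot G[3]$, a subgroup of finite index.
Statement (3) of Theorem \ref{thm.main} controls single elements of $\Sigma$, but not their products.
We therefore need to know that a perturbed walk usually enters a coset of $H'$ by an isolated step, however long it takes to get there.

\begin{lem}\label{lem.isolated}
Fix an integer $l\geq1$ and a coset $\mathcal C=gH'\neq H'$.
Let $s_1,s_2,\dots$ be the inverses of independent steps of law $\mu'$, and let $T$ be the first time with $s_1\cdots s_T\in\mathcal C$.
Consider the event that $T<\infty$, and either $T\leq l$ or $s_n\notin H$ for some $n$ with $0<|n-T|\leq l$.
Its probability tends to $0$ as $\mu'\to\mu$.
\end{lem}
\begin{proof}
The step $s_T$ is not in $H$.
The cases $T\leq l$ and $T<n\leq T+l$ each have probability at most $l\mu'(G\setminus H)$, the second by the strong Markov property.
This tends to $0$.

Give each finite sequence of steps its probability as weight.
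The sequences which end on first entering $\mathcal C$ have total weight at most $1$.
Let $p$ be the weight of those among them which have a step outside $H$ among the $l$ steps before the last.
Into such a sequence insert, just before the last step, a sequence of steps in $H$ whose product lies in $G[3]$.
As $G[3]$ is normal, the new sequence also ends on first entering $\mathcal C$.
Each new sequence arises in at most $l$ ways.
Indeed, the old one is recovered from the number of steps in $H$ which immediately preceded its last step.
So $pM\leq l$, where $M$ is the total weight of the sequences that may be inserted.
By Fatou's lemma and recurrence on the finite group $G/G[3]$,
$$\liminf_{\mu'\to\mu}M\geq\sum_n\mu^{*n}(G[3])=\infty.$$
Hence $p\to0$.
\end{proof}

\subsection{Lower semicontinuity}
\begin{proof}[Proof that (3) implies (1) in Theorem \ref{thm.main}]
The patterns of the $Q(w)$ with $w\in H$ form a finite group, generated as a semigroup by elements of $\supp\mu\subset\Sigma$.
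Together with (3) and (\ref{eq.diagonal}), this shows that
\begin{equation}\label{eq.immortal}
Q(h_1)\cdots Q(h_r)\neq0\quad\text{for all }h_1,\dots,h_r\in H'\cup H\Sigma H.
\end{equation}

\smallskip\noindent{\em Step 1: constants.}
Let $D=[G:G[3]]$ and $0<\eta<1/(16D)$.
Take $c,\delta,K_0$ from Proposition \ref{prop.gate} for $B=3D$.
Fix $K\geq K_0$ so large that the following hold.
\begin{itemize}
\item[(a)] $\mu^{*K}(wG[3])\geq1/(2D)$ for all $w\in H$.
\item[(b)] For all $h\in G$, the non-zero entries of $cQ(h)$ are at least $e^{-|h|-K}$.
\item[(c)] We have $\sum_{w\notin W}(K+|w|)\mu^{*K}(w)<\eta K$.
Here $W$ is the set of $w\in H$ such that $|w|\leq(\ell+1)K$ and the non-zero entries of $cQ(w)$ are at least $e^{(\ell-\eta)K}$.
\end{itemize}
We can arrange (a) since a lazy walk on a finite group equidistributes, and (b) by Lemma \ref{lem.gap} (2).
For (c) we use (\ref{eq.growth}) and the $L^1$ convergence of $|x_n|/n$.

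Let $\mu'\in\Prob(\Sigma)$ be close to $\mu$, so that (c) also holds for $\mu'$.
Below, $o(1)$ tends to $0$ as $\mu'\to\mu$, uniformly in all indices.
Cut the steps of the $\mu'$-walk into blocks of length $K$, with products $w_0,w_1,\dots$.
We call $z_j=w_0\cdots w_{j-1}$ the location at {\em level} $j$, so block $j$ joins levels $j$ and $j+1$.
A block is {\em quiet} if all its steps are in $H$.
The {\em label} of block $j$ consists of the number of its steps outside $H$ and the coset $w_jG[3]$.

Conditionally on all labels, the $w_j$ are independent.
By (a), the label of a quiet block has probability at least $1/(3D)$ when $\mu'$ is close to $\mu$.
So quiet blocks are conditionally $(B,\delta,K)$-regular.
Call level $j\geq1$ a {\em gate} if blocks $j-1$ and $j$ are quiet and the conclusion (\ref{eq.gate}) holds at $j$, with $J$ the set of quiet blocks.
Given the labels, a level between two quiet blocks is a gate with probability at least $1-\eta$.

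\smallskip\noindent{\em Step 2: selecting levels.}
Block $j$ is a {\em jump} if $w_j\notin H'$.
A jump is {\em clean} if $j\geq2$, it has exactly one step outside $H$, and blocks $j\pm1$ and $j\pm2$ are quiet.
It {\em succeeds} if it is clean and levels $j-1$ and $j+2$ are gates; otherwise it {\em fails}.

We visit levels by the following rule, starting at level $1$.
From level $j$ we go to $j+1$, unless block $j$ is a failed jump.
In that case we go to the first level $v>j$ with $z_v\in z_jH'$, and we stop if there is none.
A level is {\em selected} if it is visited and is a gate.

If $v<v'$ are consecutive selected levels, then
\begin{equation}\label{eq.increment}
z_v^{-1}z_{v'}\in H'\cup H\Sigma H.
\end{equation}
Indeed, the coset $z_jH'$ changes between visits only across a successful jump.
If we cross such a jump $j$ between $v$ and $v'$, then levels $j-1$ and $j+2$ are visited, since blocks $j\pm1$ are quiet.
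They are gates, whereas $j$ and $j+1$ are not.
So $v=j-1$, $v'=j+2$, and $z_v^{-1}z_{v'}\in H\Sigma H$.

We claim that, for $\mu'$ close to $\mu$ and every $u\geq1$,
\begin{equation}\label{eq.selected}
\PP(u\text{ is not selected})\leq4D\eta.
\end{equation}
For a coset $\mathcal C\neq H'$, let $j(\mathcal C)$ be the largest $j<u$ with $z_u^{-1}z_j\in\mathcal C$, if there is one.
If $u$ is not visited, then the last visited level before $u$ is $j(\mathcal C)$ for some $\mathcal C$, and block $j(\mathcal C)$ is a failed jump.
Fix $\mathcal C$.
The labels determine $j(\mathcal C)$ and whether this jump is clean.
So the probability that it is clean and fails is at most $2\eta$.

Next read the steps backwards from time $uK$, continuing with independent steps beyond time $0$, and apply Lemma \ref{lem.isolated} with $l=3K$.
Suppose that $j(\mathcal C)$ exists, that the event of the lemma does not occur, and that blocks $0$ and $1$ are quiet.
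Then the step by which the backward walk first enters $\mathcal C$ is the only step outside $H$ within distance $3K$.
So it belongs to block $j(\mathcal C)$, and this jump is clean.
Hence $j(\mathcal C)$ exists and is not clean with probability $o(1)$.
Finally, $u$ is a gate with probability at least $1-\eta-o(1)$.
Summing over the fewer than $D$ cosets gives (\ref{eq.selected}).

\smallskip\noindent{\em Step 3: following fast pieces.}
Call block $j\geq1$ {\em good} if $w_j\in W$ and levels $j$ and $j+1$ are selected.
Put $X_j=0$ if it is good, and $X_j=(\ell+1)K+|w_j|$ otherwise.
By (c) and (\ref{eq.selected}),
$$\EE X_j\leq(\ell+1)\eta K+2(\ell+1)K\cdot8D\eta\leq A\eta K,\qquad A:=17D(\ell+1).$$
Fix $n$.
With probability at least $1/4$, level $1$ is selected and $\sum_{j=1}^nX_j\leq2A\eta nK$.
We work on this event.

Let $1=v_1<\dots<v_q$ be the selected levels up to $n+1$, and put $h_s=z_{v_s}^{-1}z_{v_{s+1}}$.
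By (\ref{eq.immortal}) and (\ref{eq.increment}), there are fast pieces $Y_1,\dots,Y_q$ with $Q(h_s)_{Y_sY_{s+1}}>0$ for all $s<q$.
Put $V_s=\log i(\Lambda,z_{v_s}f^+_{Y_s})$.
As $v_s$ is a gate and block $v_{s+1}$ is quiet,
$$V_{s+1}-V_s\geq\log\big(c\,Q(h_s)_{Y_sY_{s+1}}\big).$$
If $h_s$ consists of one good block, this is at least $(\ell-\eta)K$.
Otherwise none of the blocks of $h_s$ is good, and by (b) it is at least $-\sum(K+|w_j|)$, summed over these blocks.
The blocks $j$ with $v_q\leq j\leq n$ are not good either.
Therefore
$$V_q-V_1\geq\sum_{j=1}^n\big((\ell-\eta)K-X_j\big)\geq\big(\ell-(1+2A)\eta\big)nK.$$
On the other hand, $V_1\geq\min_Y\log i(\Lambda,w_0f_Y^+)$, which is finite and does not depend on $n$.
Also $V_q\leq\max_{j\leq n+1}|z_j|+O(1)$, and this maximum divided by $nK$ tends to $\ell(\mu')$ almost surely.
Letting $n\to\infty$ gives $\ell(\mu')\geq\ell-(1+2A)\eta$.
Since $A$ does not depend on $\eta$, the drift on $\Prob(\Sigma)$ is lower semicontinuous at $\mu$, and hence continuous there.
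\end{proof}

\section{Discontinuity of drift along degenerating sequences}\label{sec.disc}
The laminations $f_Y^\pm$ also give an upper bound.

\begin{lem}\label{lem.upper}
There is $\kappa>0$ such that for every $\eta>0$, with probability tending to $1$, the element $w=x_n$ satisfies
\begin{equation}\label{eq.upper}
i(\alpha,w\beta)\leq e^{(\ell+\eta)n}\Big(\sum_{Y\text{ fast}}i(\alpha,f_Y^+)\,i(f^-_{w^{-1}Y},\beta)+e^{-\kappa n}\|\alpha\|\|\beta\|\Big)
\end{equation}
for all $\alpha,\beta\in\ML(S)$.
\end{lem}
\begin{proof}
Choose $0<\kappa\leq\ell$ such that $\ell_Y\leq\ell-\kappa$ for all pieces which are not fast.
By density of weighted curves, it suffices to treat curves $\alpha,\beta$, for which we have (\ref{eq.compare}).
The last term there is absorbed by the error term of (\ref{eq.upper}).
The estimate (\ref{eq.piece}) takes care of the pieces which are not fast, and of the fast non-elementary ones.

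Let $Y$ be fast and cyclic, and put $Z=w^{-1}Y$.
Apply (R2) and (\ref{eq.axis}) after translating by a power of $\phi$.
We get, uniformly in $u>0$,
$$i_Y(\alpha,w\beta)\lesssim\big(u\,i(\alpha,F_Y^+)+u^{-1}i(\alpha,F_Y^-)\big)\big(u\,i(w\beta,F_Y^+)+u^{-1}i(w\beta,F_Y^-)\big).$$
Take $u=e^{a(w,Z)/2}$ and use (\ref{eq.cocycle}).
When $a(w,Z)\geq0$, this yields
$$i_Y(\alpha,w\beta)\lesssim e^{a(w,Z)}i(\alpha,F_Y^+)\,i(F_Z^-,\beta)+\|\alpha\|\|\beta\|.$$
Since $a(x_n,Z)/n\to\ell$ in probability, the lemma follows.
\end{proof}

The next proposition shows that (2) implies (3), and so completes the proof of Theorem \ref{thm.main}.

\begin{prop}\label{prop.disc}
If the support of $\rho\in\Prob(G)$ is mortal for $\mu$, then
$$\limsup_{\epsilon\to0}\ell((1-\epsilon)\mu+\epsilon\rho)<\ell(\mu).$$
\end{prop}
\begin{proof}
Let $Q(h_1)\cdots Q(h_r)=0$ with $h_j\in\supp\rho$, and put $\eta=\kappa/(8(r+1))$.
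Generate the perturbed walk by drawing each step from $\rho$ with probability $\epsilon$, and from $\mu$ otherwise.
Cut the walk after every $(r+1)$-th step drawn from $\rho$.
The increments are independent and have mean duration $(r+1)/\epsilon$.
They are distributed as
$$U=w_0h_1'w_1\cdots h_r'w_rh_{r+1}',$$
where $h'_j$ has law $\rho$ and $w_j$ is a product of a geometric number $n_j$ of steps of law $\mu$.
By subadditivity and the law of large numbers, the drift is at most $\epsilon\,\EE|U|/(r+1)$.

Let $\mathcal E$ be the event that $h'_j=h_j$ for $1\leq j\leq r$ and that, for $0\leq j\leq r$,
\begin{itemize}
\item $1/\epsilon\leq n_j\leq2/\epsilon$ and $|w_j|\geq(\ell-\eta)n_j$,
\item $w_j$ preserves every piece and satisfies (\ref{eq.upper}) with $n=n_j$.
\end{itemize}
As $\mu$ is lazy, the probability that $x_n$ preserves every piece has a positive limit.
So $\PP(\mathcal E)\geq p$ for some $p>0$ and all small $\epsilon$.

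Suppose that $\mathcal E$ holds.
Take a curve $\beta_{r+1}\in m$ and put $\beta_j=h_jw_j\beta_{j+1}$ for $1\leq j\leq r$.
Let $R_j=e^{(\ell+\eta)(n_j+\dots+n_r)}$, with $R_{r+1}=1$.
Then $\|\beta_j\|\lesssim R_j$ by (\ref{eq.upper}).
Let $b_j$ be the vector with entries $i(f_Y^-,\beta_j)/R_j$, indexed by the fast pieces.
Applying (\ref{eq.upper}) to $\alpha=h_j^{-1}f_Y^-$ and $\beta=\beta_{j+1}$ gives, entry by entry,
$$b_j\leq Q(h_j)\,b_{j+1}+O(e^{-\kappa/\epsilon}).$$
Since the product of the matrices vanishes, $b_1=O(e^{-\kappa/\epsilon})$.
One more application of (\ref{eq.upper}) gives $\|w_0\beta_1\|\lesssim e^{-\kappa/\epsilon}R_0$.
By (\ref{eq.norm}) and the choice of $\eta$,
$$|w_0h_1\cdots h_rw_r|\leq(\ell+\eta)\sum_jn_j-\frac\kappa\epsilon+O(1)\leq\sum_j|w_j|-\frac{\kappa}{2\epsilon}+O(1).$$
Outside $\mathcal E$ we use the triangle inequality.
Thus $\EE|U|\leq(r+1)\EE|w_0|-p\kappa/(2\epsilon)+O(1)$.
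As $\epsilon\,\EE|w_0|\to\ell$, the upper limit of the drift is at most $\ell-p\kappa/(2(r+1))$.
\end{proof}

\section{Applications}\label{sec.app}
In this section $\mu\in\Prob(G)$ is again arbitrary.

\subsection{Points of continuity}
\begin{coro}\label{cor.level}
Let $k\geq3$.
\begin{enumerate}
\item The drift is continuous on $\Prob(G[k])$.
\item If $\mu_i\to\mu$ in $\Prob(G)$ and every $\mu_i$ is supported in $H\cdot G[k]$, then $\ell(\mu_i)\to\ell(\mu)$.
\end{enumerate}
In particular, the drift is continuous on the set of measures in $\Prob(G)$ with any given support.
\end{coro}
\begin{proof}
By (\ref{eq.diagonal}), for $h\in H\cdot G[k]$ the matrix $Q(h)$ is positive on the entries of some permutation matrix.
So $H\cdot G[k]$ is not mortal, and Theorem \ref{thm.main} gives (2).
The other statements are special cases.
\end{proof}

When the matrices have size one, Theorem \ref{thm.main} reads as follows.

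\begin{coro}\label{cor.one}
Suppose that $\mu\in\Prob(\Sigma)$ has exactly one fast piece $Y$.
Then the drift on $\Prob(\Sigma)$ is discontinuous at $\mu$ if and only if some $h\in\Sigma$ takes $Y$ to a disjoint domain, or $Y$ is cyclic and some $h\in\Sigma$ exchanges the projective classes of $F_Y^+$ and $F_Y^-$.\qed
\end{coro}

For a pseudo-Anosov element $g\in\Sigma$, the drift on $\Prob(\Sigma)$ is thus continuous at $\delta_g$ exactly when no element of $\Sigma$ exchanges the two fixed points of $g$.
This contains \cite[Theorem 5.4]{Mas}.
For $\Sigma=G$, the condition says that no non-trivial power of $g$ is conjugate to its inverse.

\begin{rmk}
Corollary \ref{cor.level} fails for $k=2$.
On a closed surface of genus $p\geq3$, a hyperelliptic involution lies in $G[2]$ and exchanges two disjoint spheres with $p+1$ holes.
A pseudo-Anosov map on one of them has a power $g$ in $G[2]$, and Corollary \ref{cor.one} applies to $\delta_g$.

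Products of several matrices are needed in Theorem \ref{thm.main}.
Let $h$ cyclically permute three disjoint one-holed tori, let $\phi$ be pseudo-Anosov on one of them, and let $g=\phi\cdot h\phi h^{-1}$.
For $\mu=\delta_g$ and $\Sigma=\{g,h\}$, neither $Q(g)$ nor $Q(h)$ vanishes, but $Q(h)^2=0$.
\end{rmk}

\subsection{The size of the jump}
Let $\ell_*(\mu)$ be the lower limit of $\ell(\mu')$ as $\mu'\to\mu$ in $\Prob(G)$, and let $\chi$ be the Euler characteristic.

\begin{thm}\label{thm.jump}
Let $\mu\in\Prob(G)$.
\begin{enumerate}
\item The limits of $\ell(\mu_i)$ along sequences of non-elementary measures $\mu_i\to\mu$ are exactly the points of $[\ell_*(\mu),\ell(\mu)]$.
\item We have $\ell_*(\mu)\geq\sum_Y\ell_Y\,\chi(Y)/\chi(S)$, where $Y$ runs over the non-elementary pieces.
\item Suppose that the elements of $H$ are supported in a domain $Y$, and that $H$ is non-elementary in $\MCG(Y)$.
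Let $d$ be the largest number of pairwise disjoint $G$-translates of $Y$.
Then $\ell_*(\mu)\geq\ell(\mu)/d$.
Equality holds if some mapping class cyclically permutes $d$ such translates.
\end{enumerate}
\end{thm}
\begin{proof}
(1) All limits lie in this interval, by upper semicontinuity.
Let $\rho\in\Prob(G[3])$ be non-elementary.
By Corollary \ref{cor.level}, the measures $(1-\epsilon)\mu+\epsilon\rho$ give the limit $\ell(\mu)$.
Now take $\mu_i\to\mu$ with $\ell(\mu_i)\to\ell_*(\mu)$.
Mixing in small enough multiples of $\rho$ makes the $\mu_i$ non-elementary and, by upper semicontinuity, keeps this limit.
The non-elementary measures form a convex set on which $\ell$ is continuous.
So the segments joining the two sequences give all intermediate values.

(2) Give the active non-elementary pieces weights $u_Y\geq0$ such that $\sum_su_{Y_s}\leq1$ whenever translates $h_1Y_1,h_2Y_2,\dots$ are pairwise disjoint.
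We prove
\begin{equation}\label{eq.weights}
\ell_*(\mu)\geq\sum_Yu_Y\ell_Y,
\end{equation}
which gives (2) for $u_Y=\chi(Y)/\chi(S)$.

Let $\eta>0$ be smaller than all positive rates.
For large $K$ and $\mu'$ close to $\mu$, apply Proposition \ref{prop.gate} to the blocks $w_j$ of the $\mu'$-walk, with $B=1$ and $J$ the set of all indices.
Call $j\geq1$ good if (\ref{eq.gate}) holds at $j$ and at $j+1$, if $w_j\in H$, and if $c^2N_Y(w_j)\geq e^{(\ell_Y-\eta)K}$ for all active $Y$.
We can arrange that this has probability at least $1-3\eta$.
To a good $j$ and an active non-elementary $Y$ attach the domain $z_jY$ and the interval
$$I(j,Y)=\log i(\Lambda,z_jm_Y)+[0,(\ell_Y-\eta)K).$$
Suppose that $j<s$ are good and that $z_jY$ and $z_sZ$ are not disjoint.
With $Y'=w_j^{-1}Y$, the integer $i(z_{j+1}m_{Y'},z_sm_Z)$ is then at least $1$.
Two applications of (\ref{eq.gate}) give
$$i(\Lambda,z_sm_Z)\geq c\,i(\Lambda,z_{j+1}m_{Y'})\geq c^2N_Y(w_j)\,i(\Lambda,z_jm_Y).$$
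So $I(s,Z)$ lies to the right of $I(j,Y)$.
Hence intervals with a common point have pairwise disjoint domains, and their weights add up to at most $1$.

Go through the intervals in order of time, keeping those whose domain is disjoint from all domains kept before.
Finitely many are kept, and every other interval lies to the right of one of them.
So the union of the intervals is bounded below.
The intervals with $j\leq n$ lie below $\max_{j\leq n+1}|z_j|+O(1)$.
Comparing lengths, we get almost surely
$$\limsup_{n\to\infty}\frac{\#\{\text{good }j\leq n\}}{n}\sum_Yu_Y(\ell_Y-\eta)\leq\ell(\mu').$$
Taking expectations, $\ell(\mu')\geq(1-3\eta)\sum_Yu_Y(\ell_Y-\eta)$.
This proves (\ref{eq.weights}).

(3) Choose $\sigma\supset\partial Y$.
Then $Y$ is a piece, all other rates vanish, and $\ell_Y=\ell(\mu)$.
The lower bound is (\ref{eq.weights}) with $u_Y=1/d$.
Suppose that $h$ cyclically permutes $d$ disjoint translates.
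After conjugating $h$, we may assume that $Y$ is one of them.
Put $\mu_\epsilon=(1-\epsilon)\mu+\epsilon\delta_h$, and apply Lemma \ref{lem.compare} to the multicurve formed by the boundaries of the translates.
Let $\mathcal Y$ be a set of pieces invariant under $H$ and $h$.
By (\ref{eq.submult}), the function $\sum_{Z\in\mathcal Y}\log N_Z$ is subadditive up to a constant.
So $\sum_{Z\in\mathcal Y}\ell_Z(\mu_\epsilon)$ is upper semicontinuous in $\epsilon$.
At $\epsilon=0$ this sum is $\ell(\mu)$ for the set of the $d$ translates, and $0$ for the set of the other pieces.
For $\epsilon>0$ the $d$ translates have equal rates.
Therefore $\limsup_{\epsilon\to0}\ell(\mu_\epsilon)\leq\ell(\mu)/d$.
\end{proof}

If $S$ is closed of genus $p$ and $Y$ has genus $q$ and one boundary curve, then $d=\lfloor p/q\rfloor$.
The classification of surfaces provides the cyclic permutation, and we obtain the example in the introduction.

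\appendix
\section{Convergence of first moments}
We show that the assumption $L(\mu_i)\to L(\mu)$ in \cite{Mas} is necessary as well as sufficient.
The proof refines the use of the integral formula in \cite{GMM,Mas}.

\begin{thm}
Let $\mu_i\in\Prob(G)$ converge simply to a non-elementary $\mu_\infty\in\Prob(G)$.
Then
$$\ell(\mu_i)-\ell(\mu_\infty)=L(\mu_i)-L(\mu_\infty)+o(L(\mu_i)).$$
In particular, $\ell(\mu_i)\to\ell(\mu_\infty)$ if and only if $L(\mu_i)\to L(\mu_\infty)$.
\end{thm}
\begin{proof}
For large $i$ the measure $\mu_i$ is non-elementary.
Let $\breve\nu_i$ be the stationary measure of its reflection on $\{\lambda\in\ML(S)\mid\|\lambda\|=1\}$.
By uniqueness of stationary measures, $\breve\nu_i\to\breve\nu_\infty$ weakly.
Put
$$\psi_i(g)=\int\log\|g^{-1}\lambda\|\,d\breve\nu_i(\lambda).$$
Then $\psi_i(g)\to\psi_\infty(g)$ for each $g$, and the integrand is at most $|g|+O(1)$ in absolute value.
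Some $\gamma\in m$ has $\|g\gamma\|\gtrsim e^{|g|}$, and $\|g^{-1}\lambda\|\geq\|g\gamma\|\,i(\lambda,[g\gamma]_S)$.
By (\ref{eq.diffuse}), for every $\eta>0$ there is thus $C_\eta$ with
\begin{equation}\label{eq.psi}
\big|\psi_i(g)-|g|\big|\leq\eta|g|+C_\eta
\end{equation}
for all $g$ and all large $i\leq\infty$.
The same argument gives (\ref{eq.psi}) for any fixed $i$, with $C_\eta$ depending on $i$.
By stationarity, $\sum_g\mu_i^{*n}(g)\psi_i(g)=n\sum_g\mu_i(g)\psi_i(g)$.
Dividing by $n$ and letting $n\to\infty$ and then $\eta\to0$, we find $\ell(\mu_i)=\sum_g\mu_i(g)\psi_i(g)$.
Hence
$$\ell(\mu_i)-L(\mu_i)=\sum_g\mu_i(g)\big(\psi_i(g)-|g|\big).$$
The sum over a finite set $E$ converges to the corresponding sum for $\mu_\infty$.
By (\ref{eq.psi}), the remainder is at most $\eta L(\mu_i)+C_\eta\,\mu_i(G\setminus E)$ in absolute value.
Choose $\eta$ small and then $E$ large.
Since $\liminf L(\mu_i)\geq L(\mu_\infty)>0$, the formula follows.
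It shows that $\ell(\mu_i)$ is unbounded when $L(\mu_i)$ is, and otherwise the error term tends to $0$.
This gives the last statement.
\end{proof}

\end{document}
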